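\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Gauss map of polygons in every curvature]{The Gauss Map and the Generalized K\"ahler Geometry of Polygons in Every Curvature}
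\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich, Millson and Treloar showed that the Gauss map identifies the moduli space of hyperbolic polygons with side-lengths $r$ with a Deligne--Mostow quotient. We prove this in the 3-dimensional space form of any curvature $\ka$, provided the perimeter $|r|$ satisfies $\ka|r|^2<4\pi^2$. We also show that the symplectic form of the polygon space tames the Deligne--Mostow complex structure, and that the two form a generalized K\"ahler structure. The bound on $\ka$ is optimal. As a consequence, the Gauss map is canonically isotopic to a symplectomorphism with the Euclidean polygon space. The results extend to polygons in $G/K$ and in $K$, where $G$ is a complex semisimple group with maximal compact subgroup $K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_\ka$ be the simply-connected 3-dimensional space form of curvature $\ka$. A closed $n$-gon in $X_\ka$ is a closed path made of $n$ geodesic segments, its edges. It is degenerate if it lies in one geodesic. For $r=(r_1,\dots,r_n)$ with $r_j>0$, let $M_r(X_\ka)$ be the space of closed $n$-gons with side-lengths $r$, modulo orientation-preserving isometries. Put $|r|=\sum r_j$. We say that $r$ is on a wall if some of the $r_j$ add up to $|r|/2$.

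Each edge determines a point of $S^2$. If $\ka<0$, it is the forward endpoint at infinity. If $\ka=0$, it is the direction of the edge. If $\ka>0$, we identify $X_\ka$ with $SU(2)$ and right-translate the direction of the edge to the identity. This defines the Gauss map $\ga$, with values in $(S^2)^n$. Let $Q(r)$ be the quotient of $(S^2)^n$ by $PSL_2(\C)$ with weights $r$ \cite{DM}, and let $J$ be its complex structure.

The Gauss map identifies $M_r(X_\ka)$ with $Q(r)$ when $\ka=0$ by \cite{KM}, and when $\ka<0$ by the theorem of Kapovich, Millson and Treloar \cite[Theorems 1.3 and 3.2]{KMT}. The hyperbolic proof finds the first vertex as the fixed point of a contraction, and so depends on negative curvature. Our first theorem includes the sphere.

\begin{thm}\label{A}
Suppose $\ka|r|^2<4\pi^2$. Then the Gauss map induces a homeomorphism $M_r(X_\ka)\to Q(r)$. It restricts to a real analytic diffeomorphism from the nondegenerate polygons onto the stable configurations.
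\end{thm}

\begin{rem}
Here $r$ may lie on a wall. For $\ka>0$, an identification of the two spaces is also provided by the Mehta--Seshadri theorem \cite{MS}, see \cite{NU}. That identification is transcendental and depends on a choice of $n$ punctures in $\C P^1$. The Gauss map just sends a tuple of unitary matrices with product $1$ to their eigenlines.
\end{rem}

The smooth part of $M_r(X_\ka)$ carries a symplectic form $\om_\ka$, constructed in \cite{KM}, \cite{KMT} and \cite{T} for $\ka$ zero, negative and positive. We normalize it so that the length of a diagonal generates bending with unit speed (Lemma \ref{bend}). For $\ka=0$, Theorem \ref{A} is a case of the Kempf--Ness theorem, which says in addition that $(\om_0,J)$ is K\"ahler. No relation between $\om_\ka$ and $J$ is obtained in \cite{KMT}. Our second theorem supplies one.

Recall that $\om$ \emph{tames} $J$ if $\om(u,Ju)>0$ for $u\ne0$. The pair $(\om,J)$ is \emph{generalized K\"ahler} (of symplectic type) if moreover the almost complex structure $I$ defined by $\om(Iu,v)=-\om(u,Jv)$ is integrable, see \cite{Gu}, \cite{APS}.

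\begin{thm}\label{B}
Suppose $\ka|r|^2<4\pi^2$, and use the Gauss map to transport $\om_\ka$ to the stable part of $Q(r)$. Then $\om_\ka$ tames $J$, and $(\om_\ka,J)$ is generalized K\"ahler.
\end{thm}

The hypothesis cannot be weakened.

\begin{thm}\label{C}
(i) If $\ka|r|^2=4\pi^2$, some closed polygon has unstable Gauss image.

(ii) Let $\ka>0$. Suppose that $r$ is not on a wall and that $\sqrt\ka\,r_j<\pi$ for all $j$. Then the Gauss map induces a diffeomorphism $M_r(X_\ka)\to Q(r)$ under which $\om_\ka$ tames $J$ if and only if $\ka|r|^2<4\pi^2$.
\end{thm}

The forms taming $J$ make up a convex set. This removes the choices from the symplectomorphism between Euclidean and hyperbolic polygon spaces found in \cite[\S5]{KMT}.

\begin{thm}\label{D}
Suppose $\ka|r|^2<4\pi^2$ and $r$ is not on a wall. Then the diffeomorphism $M_r(X_0)\to M_r(X_\ka)$ given by the two Gauss maps is canonically isotopic to a real analytic symplectomorphism.
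\end{thm}

\begin{rem}
The existence of some symplectomorphism is known. For $\ka<0$ see \cite{KMT}, and \cite{AMW} for all complex semisimple groups. For triangles in $G/K$, Alekseev and Malkin \cite{AM} use the monodromy of a Fuchsian system. For $\ka>0$ and small side-lengths see \cite{J}. Nohara and Ueda \cite{NU} treat the whole range $\sqrt\ka|r|<2\pi$; their map depends on a triangulation and matches the corresponding bending systems. What is new in Theorem \ref{D} is that the map is obtained from the Gauss map without any choice.
\end{rem}

Two questions are left open in \cite[\S5]{KMT}. It is suggested there that the map given by the Gauss maps is not itself symplectic, and it is asked whether the family of symplectic forms extends to positive curvature. We settle both.

\begin{thm}\label{E}
Suppose $r$ is not on a wall and $Q(r)\neq\emptyset$.

(i) If $n\ge5$, $\ka\neq0$ and $\ka|r|^2<4\pi^2$, then $\om_\ka$ is not of type $(1,1)$. In particular, the Gauss maps do not carry $\om_0$ to $\om_\ka$.

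(ii) The $\om_\ka$ form a real analytic relative $2$-form on the family of the spaces $M_r(X_\ka)$, $-\infty<\ka<4\pi^2/|r|^2$.
\end{thm}

We prove the main results in arbitrary rank. Let $K\subset SU(N)$ be a closed connected semisimple subgroup, let $G$ be its complexification, and put $\p=i\fk$. The three geometries are now $G/K$, $\p$ and $K$. Side-lengths are $K$-orbits of nonzero elements $\la_j\in\p$, and $S^2$ is replaced by flag manifolds (see \S\ref{S2}). Let $-c_j$ be the smallest eigenvalue of $\la_j$ and put $|\la|=\sum c_j$.

\begin{thm}\label{F}
Theorems \ref{A}, \ref{B} and \ref{D} hold for every such $K$, under the hypothesis
\begin{equation}\label{H}
\ka|\la|^2<4\pi^2 .
\end{equation}
Here ``nondegenerate'' means that the stabilizer is finite, ``not on a wall'' means that semistable configurations are stable, and manifolds are replaced by orbifolds.
\end{thm}

\begin{rem}
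For $\ka<0$, Kapovich, Leeb and Millson \cite{KLM} proved that Gauss images are nice semistable and constructed polygons with prescribed Gauss map; see also \cite{Ba}. The constant in \eqref{H} is optimal for each simple group other than $E_8$, taken in a smallest nontrivial representation (\S\ref{S6}). We do not determine the optimal constant for $E_8$, nor the exact range of $\ka$ for an individual $\la$ in higher rank.
\end{rem}

The key step is Theorem \ref{pos}, which says that a certain Hermitian form is positive on the kernel of the complexified Gauss map. For $\ka>0$ this is an inequality of Wirtinger type. The ordinary Wirtinger inequality reaches only half of the required perimeter. We gain the missing factor by comparison with a positive path in $U(N)$.

\section{Polygons and weighted configurations}\label{S2}

\subsection{A common model for the three geometries}

Put $\tau=\sqrt{-\ka}\ge0$ if $\ka\le0$, and $\tau=i\sqrt\ka$ if $\ka>0$. Let $\cC_j\subset\g$ be the adjoint $G$-orbit of $\la_j$ and let $\cC=\prod\cC_j$. We regard $A=(A_1,\dots,A_n)\in\cC$ as the step function on $[0,n]$ with value $A_j$ on $(j-1,j)$. Define $p:[0,n]\to G$ and $B$ by
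$$
p'=\tau Ap,\qquad p(0)=1,\qquad B=p^{-1}Ap .
$$
Then $B$ is also a step function, with values $B_j\in\cC_j$.

Define $\bar A_j=A_j^*$ if $\ka\ge0$, and $\bar A_j=B_j^*$ if $\ka\le0$. The path of $\bar A$ is $(p^*)^{-1}$ in the first case and $p^*$ in the second. Thus $A\mapsto\bar A$ is an antiholomorphic involution of $\cC$. It intertwines conjugation by $g\in G$ with conjugation by $(g^*)^{-1}$.

Its fixed set $\tN$ is the space of open polygons with side-lengths $\la$ which start at the base point. Indeed, for $A\in\tN$ the path $p$ is a broken geodesic in $K$ if $\ka>0$, and in the space of positive matrices $\exp\p\cong G/K$ if $\ka<0$. If $\ka=0$ the polygon is $t\mapsto\int_0^tA$. The case of the Introduction is $K=SU(2)$, $\la_j=\mathrm{diag}(r_j,-r_j)$, for which $|\la|=|r|$.

Where $p(n)$ is close to $1$, put
$$
\Phi(A)=\tau^{-1}\log p(n)\qquad\Big(\Phi(A)=\sum A_j\ \text{ if }\tau=0\Big).
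$$
This map is $G$-equivariant and $\Phi(\bar A)=\Phi(A)^*$, so $\Phi$ is $\p$-valued on $\tN$. The space of closed polygons is $\tM=\tN\cap\Phi^{-1}(0)$, and the moduli space is $M=\tM/K$.

Let $X\in\cC_j$ have eigenvalues $a_1>\dots>a_m$. Its \emph{flag} is $E_1\subset\dots\subset E_m=\C^N$, where $E_k$ is the sum of the first $k$ eigenspaces. These flags form a flag manifold $G/P_j$. We write $\n(X)\subset\g$ for the sum of the eigenspaces of $\ad X$ with positive eigenvalue. Put $\F=\prod G/P_j$. The \emph{Gauss map} $\ga:\cC\to\F$ assigns to $A$ the flags of the $A_j$. It is holomorphic and $G$-equivariant, and its fibres are the affine spaces $\prod(A_j+\n(A_j))$.

\begin{lem}\label{open}
$\ga:\tN\to\F$ is a $K$-equivariant real analytic diffeomorphism.
\end{lem}

\begin{proof}
A Hermitian matrix is determined by its eigenvalues and its flag, and $K$ is transitive on $G/P_j$. So, given $a\in G$, each flag belongs to exactly one $X\in\cC_j$ with $a^{-1}Xa$ Hermitian. For $\ka\ge0$ take $a=1$. For $\ka<0$, the path $p$ remains Hermitian along the $j$-th edge if and only if $a^{-1}A_ja$ is Hermitian, where $a=p(j-1)^{1/2}$. Thus the flags determine $A_1,A_2,\dots$ in turn, analytically.
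\end{proof}

We may therefore regard $\Phi|\tN$ as a function on an open subset of $\F$.

\subsection{The weighted quotient}

For $\ka=0$ this function is the momentum map $\mu:\F\to\p$ of an invariant K\"ahler form. For $\xi\in\F$ and $y\in\p$ put
$$
w(\xi,y)=\lim_{s\to\infty}\tr\big(y\,\mu(e^{-sy}\xi)\big).
$$
The point $\xi$ is \emph{semistable} if $\overline{G\xi}$ meets $\mu^{-1}(0)$, \emph{polystable} if $G\xi$ meets $\mu^{-1}(0)$, and \emph{stable} if it is polystable with finite stabilizer. We use the following facts of Kempf--Ness theory, valid for real weights; see \cite{Ki}, \cite{HL}, \cite{GRS}.

\begin{itemize}
\item[(KN1)] Suppose that $w(\xi,y)\le0$ for all $y\in\p$, with equality only if $\exp(\R y)$ fixes $\xi$. Then $\xi$ is polystable.
\item[(KN2)] If $\mu(\eta)=0$, then $G\eta\cap\mu^{-1}(0)=K\eta$ and $G_\eta=K_\eta G_\eta^0$, where $G^0_\eta$ is the identity component of the stabilizer.
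\item[(KN3)] Polystable orbits are closed in the semistable set $\F^{ss}$. There is a continuous invariant map from $\F^{ss}$ onto a compact Hausdorff space $Q$, each fibre of which contains exactly one polystable orbit. The stable part $Q^{st}=\F^{st}/G$ is a K\"ahler orbifold.
\end{itemize}

For a subspace $W\subset\C^N$, and $X$ with eigenvalues $a_k$ and flag $E_k$, put
$$
\deg_XW=a_m\dim W+\sum_{k<m}(a_k-a_{k+1})\dim(W\cap E_k).
$$
If $X$ preserves $W$, this is $\tr(X|W)$. For $\xi=\ga(A)$ put $\deg_\xi W=\sum_j\deg_{A_j}W$. If $y\in\p$ has eigenvalues $y_1>y_2>\cdots$ and flag $W_1\subset W_2\subset\cdots$, then
\begin{equation}\label{weight}
w(\xi,y)=\sum_l(y_l-y_{l+1})\deg_\xi W_l ,
\end{equation}
the sum running over the proper subspaces $W_l$. This holds because $\lim e^{-sy}E_k$ is $y$-invariant and meets each $W_l$ in the same dimension as $E_k$ does.

\section{The geometric invariant theory of polygons}\label{S3}

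We assume \eqref{H} from here to the end of \S\ref{S5}. When $\ka>0$ we may replace $\la$ by $\sqrt\ka\la$ and assume that $\ka=1$, $\tau=i$ and $|\la|<2\pi$.

\subsection{Positive paths of unitary matrices}

Let $v:[0,T]\to U(N)$ be continuous and piecewise analytic, with $v(0)=1$ and $v'=iHv$, where $H(t)\ge0$. By Rellich's theorem \cite[Chapter II]{Ka}, on each piece there are analytic orthonormal eigenvectors $x_a$ with analytic eigenvalues $e^{i\theta_a}$. We match these in any way so that the \emph{angles} $\theta_a$ are continuous and vanish at $0$. Differentiation gives the classical formula
\begin{equation}\label{angle}
\theta_a'=\ip{Hx_a,x_a}\ge0,\qquad\text{whence}\qquad\sum_a\theta_a(t)=\int_0^t\tr H .
\end{equation}

\begin{lem}\label{path}
Suppose that $v(T)=e^{i\theta}\cdot1$ with $0<\theta<2\pi$, and that $\int_0^T\tr H=N\theta$. Then $0\le\theta_a(t)\le\theta$ for all $a$ and $t$. If moreover $H>0$, then $1-v(t)$ is invertible for $t>0$.
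\end{lem}

\begin{proof}
Each $\theta_a(T)$ is nonnegative and congruent to $\theta$ modulo $2\pi$, so it is at least $\theta$. Their sum is $N\theta$, so they all equal $\theta$. Now use \eqref{angle}.
\end{proof}

\subsection{The Gauss image of a closed polygon is polystable}

For $\ka<0$, the next proof is the Busemann function argument of \cite{KMT} and \cite{KLM} in matrix form. We write $\Pi_W$ for the orthogonal projection onto $W$.

\begin{prop}\label{poly}
Let $A\in\tM$ and $\xi=\ga(A)$. Then $\deg_\xi W\le0$ for every subspace $W$. If equality holds, then $\Pi_W$ commutes with every $A_j$. Consequently $\xi$ is polystable.
\end{prop}

\begin{proof}
The last statement follows from the others by \eqref{weight} and (KN1).

Let $\ka\le0$. The matrix $A(t)$ is self-adjoint for the inner product $\ip{p(t)^{-1}\cdot,\cdot}$. Let $\Pi(t)$ be the orthogonal projection onto $W$ for this inner product. The Gram determinant of a fixed basis of $W$ has logarithmic derivative $-\tau\tr(\Pi A)$. Hence $\int_0^n\tr(\Pi A)=0$; for $\ka=0$ this follows instead from $\sum A_j=0$.

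The trace of a product of two orthogonal projections is at least the dimension of the intersection of their images, with equality only if they commute. So $\tr(\Pi A)\ge\deg_AW$, and $\deg_\xi W\le0$. If equality holds, $\Pi(t)$ commutes with $A(t)$ for all $t$. It follows by induction on $j$ that $\Pi_W$ commutes with $A_j$ and with $p(j)$, and that $\Pi(j)=\Pi_W$.

Now let $\ka=1$. Put $\theta=|\la|$ and $d=\dim W$. Using the eigenvalues and the flag of $A_j$, define
$$
H^1_j=A_j+c_j=\sum_{k<m}(a_k-a_{k+1})\Pi_{E_k},\qquad
H^0_j=\sum_{k<m}(a_k-a_{k+1})\Pi_{E_k\cap W}.
$$
Then $0\le H^0\le H^1$, and
$$
\int\tr H^1=N\theta,\qquad \int\tr H^0=\deg_\xi W+d\theta .
$$
Put $H^s=H^0+s(H^1-H^0)$, and let $v_s'=iH^sv_s$, $v_s(0)=1$. Then $v_1(n)=e^{i\theta}p(n)=e^{i\theta}$. Also $\partial_sv_s(n)=iD_sv_s(n)$, where
$$
D_s=v_s(n)\Big(\int_0^nv_s^{-1}(H^1-H^0)v_s\,dt\Big)v_s(n)^{-1}\ge0 .
$$
Follow the path $v_0(t)$, $0\le t\le n$, by the path $v_s(n)$, $0\le s\le1$. The combined path satisfies the hypotheses of Lemma \ref{path}. Since $v_0(t)$ is the identity on $W^\perp$, we can take $N-d$ of the angles to be zero along the first part. At the junction the other $d$ angles have sum $\deg_\xi W+d\theta$, and each is at most $\theta$. Hence $\deg_\xi W\le0$.

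If equality holds, these $d$ angles equal $\theta$ at the junction, so they are constant afterwards. Their eigenvectors at the junction span $W$, because $e^{i\theta}\ne1$. By \eqref{angle}, $D_0$ vanishes on $W$. As $v_0(t)$ preserves $W$, each $H_j^1-H^0_j$ vanishes on $W$. So the Hermitian matrix $A_j$ preserves $W$.
\end{proof}

Taking for $W$ an eigenline for the largest eigenvalue of $A_j$, we obtain

\begin{cor}\label{small}
If $A\in\tM$, the eigenvalues of $\ad A_j$ lie in $[-|\la|,|\la|]$.
\end{cor}

\subsection{A 2-form and an inequality of Wirtinger type}

Let $A\in\cC$ satisfy $\Phi(A)=0$. A tangent vector to $\cC$ at $A$ is a step function $X$ with $X_j=[Z_j,A_j]$, $Z_j\in\g$. We write $\delta_X$ for the derivative along $X$, and put
$$
f_X(t)=\int_0^tp^{-1}Xp,\qquad F_X=pf_Xp^{-1}.
$$
Then $\delta_Xp=\tau pf_X$ and $d\Phi(X)=f_X(n)$. Furthermore
\begin{equation}\label{Fprime}
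F_X'=[Z-\tau F_X,A]=p\,(\delta_XB)\,p^{-1}.
\end{equation}
Let $T_A=\ker d\Phi$. For $X=[Z,A]$ and $Y=[U,A]$ in $T_A$ define
\begin{equation}\label{Om}
\Om(X,Y)=\sum_j\tr\big(A_j[Z_j,U_j]\big)+\tau\int_0^n\tr(f_X'f_Y).
\end{equation}
This form is skew-symmetric, because $f_X$ and $f_Y$ vanish at $0$ and $n$. The first term is the Kirillov--Kostant form and the second is the basic cocycle of the loop group \cite{PS}. Combining the two is the familiar way of describing symplectic forms on moduli spaces of flat connections; compare \cite{AMM}.

\begin{lem}
With $(\ad A)^{-1}$ taken on the image of $\ad A$, we have
\begin{align}
\Om(X,Y)&=-\int_0^n\tr\Big((\ad A)^{-1}\big(p\,(\delta_XB)\,p^{-1}\big)\,Y\Big),\label{Oma}\\
\Om(X,Y)&=\sum_j\tr\Big(Z_j\big(F_Y(j)-F_Y(j-1)\big)\Big).\label{Omb}
\end{align}
\end{lem}

\begin{proof}
Integration by parts in \eqref{Om} gives $\Om(X,Y)=\int\tr((Z-\tau F_X)Y)$. With \eqref{Fprime} this yields \eqref{Oma}. The right side of \eqref{Omb} is
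$$
\int\tr\big(Z[U-\tau F_Y,A]\big)=-\int\tr\big((U-\tau F_Y)X\big)=-\Om(Y,X).\qedhere
$$
\end{proof}

For $z\in\g$ put $\hat z=[z,A]\in T_A$. By \eqref{Omb}, $\hat z$ lies in the kernel of $\Om$.

Now let $A\in\tM$. The involution of $\cC$ induces an antilinear involution $X\mapsto\bar X$ of the tangent space, which preserves $T_A$. Its fixed vectors, which we call real, are those tangent to $\tN$. It sends $\hat z$ to $-\widehat{z^*}$. Put
$$
V_A=T_A\cap\ker d\ga=\{X\in T_A:X_j\in\n(A_j)\text{ for all }j\},\qquad h(X)=\Om(\bar X,X).
$$

\begin{thm}\label{pos}
If $A\in\tM$ and $0\ne X\in V_A$, then $h(X)>0$.
\end{thm}

\begin{proof}
Let $\ka\le0$. Then $\delta_{\bar X}B=X^*$. Write $X^\dagger=pX^*p^{-1}$ for the adjoint with respect to $\ip{p^{-1}\cdot,\cdot}$. By \eqref{Oma},
\begin{equation}\label{hyp}
\Om(\bar X,Y)=\int_0^n\tr\big(X^\dagger(\ad A)^{-1}Y\big)\qquad(X,Y\in T_A).
\end{equation}
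Since $A^\dagger=A$, the operator $\ad A$ is self-adjoint for the inner product $\tr(X^\dagger Y)$. It is positive on $\n(A)$, which proves this case.

Let $\ka=1$. Then $\bar X=X^*=[-Z^*,A]$ and $f_{\bar X}=f_X^*$. Write $f=f_X$, and $\ip{a,b}=\tr(ab^*)$ for matrices. Then \eqref{Om} gives
\begin{equation}\label{sph}
h(X)=\int_0^n\ip{(\ad B)^{-1}f',f'}+\re\ip{if,f'},
\end{equation}
where $f'\in\n(B)$ and $f(0)=f(n)=0$.

Choose $\epsilon>0$ with $|\la|+n\epsilon<2\pi$. Let $c$ be the step function with values $c_j+\epsilon$, and put $D=B+c>0$. In an orthonormal eigenbasis of $B$, with eigenvalues $b_k$, the entry $f'_{kl}$ vanishes unless $b_k>b_l$. In that case $0<b_k-b_l<b_k+c$. Hence
\begin{equation}\label{compare}
\ip{(\ad B)^{-1}f',f'}\ge\ip{D^{-1}f',f'},
\end{equation}
where $D^{-1}$ acts by left multiplication.

The path $v(t)=\exp(i\int_0^tc)\,p(t)$ satisfies the hypotheses of Lemma \ref{path}, with $H=A+c>0$ and $\theta=|\la|+n\epsilon$. Put $u=v^{-1}$ and $R=1-u$. Then $u'=-iDu$, and $R(t)$ is invertible for $t>0$. So we can write $f=R\psi$. Near $0$, $R(t)/t$ is analytic and invertible, and $f(0)=0$. Thus $\psi$ is continuous and piecewise analytic on $[0,n]$. Also $\psi(n)=0$.

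We complete the square as in Jacobi's treatment of the second variation. From $f'=iDu\psi+R\psi'$ we get
\begin{align*}
\ip{D^{-1}f',f'}+\re\ip{if,f'}
={}&\ip{D^{-1}R\psi',R\psi'}\\
&+\re\ip{\psi,Du\psi}+\re\ip{i(1+u)\psi,R\psi'}.
\end{align*}
The matrix $S=iR^*(1+u)=i(u-u^*)$ is Hermitian, and $S'=Du+u^*D$. So the last two terms add up to $\frac12\ip{S\psi,\psi}'$. Their integral vanishes, since $S(0)=0$ and $\psi(n)=0$. By \eqref{sph} and \eqref{compare},
$$
h(X)\ge\int_0^n\ip{D^{-1}R\psi',R\psi'}\ge0 .
$$
If $h(X)=0$ then $\psi$ is constant, hence zero, and $X=0$.
\end{proof}

Let $\z=\{z\in\g:\hat z=0\}$ be the common centralizer of the $A_j$. It is stable under $z\mapsto z^*$. Let $\m$ be the orthogonal complement of $\z\cap\p$ in $\p$.

\begin{cor}\label{trans}
Let $A\in\tM$ and $\xi=\ga(A)$. Regard $\Phi$ as a function on $\F$ near $\xi$.

(i) The Lie algebra of $G_\xi$ is $\z$. So $\xi$ is stable if and only if $A$ is nondegenerate.

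(ii) The map $y\mapsto d\Phi(y\cdot\xi)$ is an automorphism of $\m$.
\end{cor}

\begin{proof}
If $z\cdot\xi=0$, then $\hat z\in V_A$ and $h(\hat z)=0$. Hence $\hat z=0$, which gives (i).

Let $y\in\m$, and let $X$ be the real vector with $d\ga(X)=y\cdot\xi$. An element $z\in\z$ commutes with $p$, so $\tr(zf_X(n))=\sum\tr(z[Z_j,A_j])=0$. Thus $d\Phi(y\cdot\xi)=f_X(n)$ lies in $\m$. Suppose it vanishes. Then $X-\hat y\in V_A$ and $h(X-\hat y)=\Om(X,X)=0$. Therefore $\hat y=X$ is real. But the conjugate of $\hat y$ is $-\hat y$. So $\hat y=0$, and $y\in\z\cap\m=0$.
\end{proof}

\subsection{The proof that the Gauss map is an isomorphism}\label{S34}

We deform to the Euclidean case by replacing $\tau$ with $s\tau$, $0\le s\le1$. This preserves \eqref{H}. Let $\Phi_s$ be the resulting function on $\F$. It is analytic in $(s,\xi)$ where defined. For small $s$ it is defined on all of $\F$, and $\Phi_0=\mu$. The set
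$$
\mathcal M=\{(s,\xi)\in[0,1]\times\F:\Phi_s(\xi)=0\}
$$
of all closed polygons is compact. By Proposition \ref{poly} it lies in $[0,1]\times\F^{ss}$.

Fix a polystable $\xi$. Let $\pi:\mathcal O=G/G^0_\xi\to G\xi$ be the natural finite covering, and put
$$
\Sigma=\{(s,o)\in[0,1]\times\mathcal O:(s,\pi(o))\in\mathcal M\}/K .
$$
Since $G\xi$ is closed in $\F^{ss}$, the space $\Sigma$ is compact and Hausdorff.

\begin{lem}
The projection $\Sigma\to[0,1]$ is a homeomorphism.
\end{lem}

\begin{proof}
By (KN2) the fibre over $0$ is a point. So it suffices to prove that the projection is a local homeomorphism, since it is then a covering.

Let $(s_0,o)$ represent a point of $\Sigma$. Put $\eta=\pi(o)$, and let $\z$ and $\m$ belong to the corresponding polygon. By Corollary \ref{trans}(i), $\g=\fk+\m+\g_\eta$. Hence the points $ke^yo$, with $k\in K$ and $y$ in a small ball in $\m$, fill a neighbourhood of $Ko$. By Corollary \ref{trans}(ii) and the implicit function theorem, for $s$ near $s_0$ there is a unique small $y(s)\in\m$ such that the $\m$-component of $\Phi_s(e^{y(s)}\eta)$ vanishes. It depends continuously on $s$. It remains to show that the component in $\z\cap\p$ vanishes too.

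By uniqueness, $K_\eta$ fixes $y(s)$. By Lemma \ref{open}, it then fixes the open polygon $A(s)$ with Gauss image $e^{y(s)}\eta$. So each $z\in\z\cap\p$ commutes with all the $A_j(s)$. Let $W$ be an eigenspace of $z$. The trace of $A_j(s)|W$ is a sum of eigenvalues of $\la_j$, so it does not depend on $s$. Proposition \ref{poly}, applied at $s_0$ to $W$ and $W^\perp$, shows that $\sum_j\tr(A_j(s)|W)=0$. Therefore $\det(p(n)|W)=1$, and the restriction of $\Phi_s(e^{y(s)}\eta)$ to $W$ has trace zero. Summing over the eigenspaces gives $\tr(z\,\Phi_s(e^{y(s)}\eta))=0$.
\end{proof}

We can now prove Theorem \ref{A}, for every $K$. The fibre of $\Sigma$ over $1$ is a point. Hence each polystable orbit meets $\ga(\tM)$ in exactly one $K$-orbit $K\eta$, and $G_\eta=K_\eta G^0_\eta$. With Proposition \ref{poly} and (KN3), this shows that $M\to Q$ is a continuous bijection of compact Hausdorff spaces.

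Let $\tM^{st}$ be the set of nondegenerate closed polygons. There $\m=\p$. By Corollary \ref{trans}, $\ga(\tM^{st})$ is an analytic submanifold of $\F^{st}$ whose tangent space at $\eta$ is complementary to $\p\cdot\eta$. Also $G_\eta=K_\eta$. Therefore
\begin{equation}\label{tube}
G\times_K\tM^{st}\longrightarrow\F^{st},\qquad[g,A]\mapsto g\ga(A),
\end{equation}
is bijective and a local analytic diffeomorphism. Dividing by $G$ identifies $M^{st}=\tM^{st}/K$ with $Q^{st}$. \qed

\section{The symplectic geometry of the moduli spaces}\label{S4}

\subsection{The symplectic form tames the complex structure}\label{S41}

On real vectors $\Om$ takes imaginary values. For $\ka\ge0$ this is clear from \eqref{Om}, where we may take $Z_j,U_j\in\fk$. For $\ka<0$, \eqref{hyp} shows that $\overline{\Om(X,Y)}=\Om(Y,X)=-\Om(X,Y)$. Thus $i\Om$ is a real 2-form on $\tM^{st}$.

It is closed. Indeed, the Kirillov--Kostant form is closed. For $\tau\ne0$ the second term of \eqref{Om} is $\tau^{-1}\beta$, where
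\begin{equation}\label{beta}
\beta(X,Y)=\int_0^n\tr\big((p^{-1}\delta_Xp)'\,p^{-1}\delta_Yp\big).
\end{equation}
The form $\beta$ is closed on any family of closed loops in $G$, by the Maurer--Cartan equation and the cocycle identity $\int(\tr([f_1,f_2]f_3))'=0$.

The form $i\Om$ is $K$-invariant and has the vectors $\hat z$ in its kernel. So it descends to a closed analytic 2-form $\om_\ka$ on $M^{st}=Q^{st}$. For $\ka=0$ this is the reduced K\"ahler form.

\begin{prop}\label{tame}
The form $\om_\ka$ tames $J$. In particular it is symplectic.
\end{prop}

\begin{proof}
The complexified tangent space of $M^{st}$ is $T_A/\hat\g$. Its $(0,1)$-part consists of the classes of those $X$ with $d\ga(X)\in\g\cdot\ga(A)$. This is the image of $V_A$. If $X\in V_A$ represents $u+iJu$, then $h(X)=2\om_\ka(u,Ju)$. Now apply Theorem \ref{pos}.
\end{proof}

We check that $\om_\ka$ is the form named in the Introduction.

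\begin{lem}\label{bend}
Let $K=SU(2)$. The Hamiltonian flow of the length of a diagonal is bending about that diagonal with unit speed. Up to a constant factor, $\om_\ka$ is the symplectic form of \cite{KM}, \cite{KMT} or \cite{T}.
\end{lem}

\begin{proof}
Suppose the diagonal between the vertices $a<b$ has length $\ell>0$. Write $p(b)p(a)^{-1}=e^{\tau D}$, where $D$ has eigenvalues $\pm\ell$. (If $\tau=0$, put $D=\int_a^bA$.) Differentiating along $Y$ and pairing with $D$, we get
$$
\tr\big(D(F_Y(b)-F_Y(a))\big)=\tr(D\,\delta_YD)=2\ell\,d\ell(Y).
$$
The bending field $X$ has $Z_j=iD/2\ell$ for $a<j\le b$, and $Z_j=0$ otherwise. So \eqref{Omb} gives $\om_\ka(Y,X)=d\ell(Y)$.

The forms in the cited papers have the same property, up to normalization. The differentials of the functions $\ell^2$ span the cotangent space at each polygon which does not lie in a totally geodesic surface. For $n\ge4$ such polygons are dense, so the property determines the form.
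\end{proof}

\subsection{The second complex structure}

The map $A\mapsto(B_n,\dots,B_1)$ replaces a closed path $p(t)$ by $p(n-t)^{-1}$. It is a $G$-equivariant biholomorphism from $\Phi^{-1}(0)\subset\cC$ to the corresponding variety for $(\la_n,\dots,\la_1)$, and it commutes with the involutions. Hence it identifies $M^{st}$ with the moduli space for the reversed side-lengths. By Theorem \ref{A}, the Gauss map of the latter space gives an integrable complex structure $I$ on $M^{st}$.

The $(0,1)$-vectors of $I$ are represented by those $X\in T_A$ with $\delta_XB\in\n(B)$. For such an $X$ we have $p(\delta_XB)p^{-1}\in\n(A)$. The trace form vanishes on $\n(A)$, so \eqref{Oma} gives $\Om(X,Y)=0$ for all $Y\in V_A$. Thus the $(0,1)$-spaces of $I$ and $J$ are $\om_\ka$-orthogonal, and by conjugation so are the $(1,0)$-spaces. This says exactly that $\om_\ka(Iu,v)=-\om_\ka(u,Jv)$. Theorem \ref{B} is proved, for every $K$. \qed

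\subsection{Poisson brackets of holomorphic functions}

Let $\varphi$ and $\psi$ be local holomorphic functions on $Q^{st}$. Pulled back to $\cC$, their differentials have the form
$$
d\varphi(X)=\sum\tr(Z_j\varphi_j),\qquad d\psi(X)=\sum\tr(Z_j\psi_j),
$$
with $\varphi_j,\psi_j\in\n(A_j)$ and $\sum\varphi_j=\sum\psi_j=0$. We use the conventions $\om_\ka(\cdot,X_\varphi)=d\varphi$ and $\{\psi,\varphi\}=d\psi(X_\varphi)$.

\begin{prop}\label{bracket}
$\displaystyle\{\psi,\varphi\}=-i\tau\sum_{k<j}\tr(\varphi_k\psi_j)$.
\end{prop}

\begin{proof}
We construct $Y=[U,A]$ with $F_Y(j)=\varphi_1+\dots+\varphi_j$, one edge at a time. Solving \eqref{Fprime} on the $j$-th edge gives
$$
F_Y(j)-F_Y(j-1)=-\frac{e^{\tau\ad A_j}-1}{\tau}\,\big(U_j-\tau F_Y(j-1)\big).
$$
By Corollary \ref{small} and \eqref{H}, the operator on the right is invertible on $\n(A_j)$. So there is a solution with $U_j\in\tau(\varphi_1+\dots+\varphi_{j-1})+\n(A_j)$. Since $F_Y(n)=0$, we have $Y\in T_A$. By \eqref{Omb}, $\Om(\cdot,Y)=d\varphi$. Hence $X_\varphi=-iY$ and $\{\psi,\varphi\}=-i\sum\tr(U_j\psi_j)$.
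\end{proof}

\begin{rem}
Holomorphic Poisson brackets of this kind on configurations of flags are studied in \cite{FG} and \cite{LM}. Deformation theory produces generalized K\"ahler structures for sufficiently small multiples of a holomorphic Poisson structure, see \cite{Go} and \cite[\S2]{APS}. Polygons give them explicitly, and with no smallness condition when $\tau$ is real.
\end{rem}

We now prove Theorem \ref{E}(i). Let $z_1,\dots,z_n$ be affine coordinates on $(S^2)^n$. Then
$$
\varphi_j=\frac{\partial\varphi}{\partial z_j}\begin{pmatrix}z_j&-z_j^2\\1&-z_j\end{pmatrix},
\qquad
\{\psi,\varphi\}=i\tau\sum_{k<j}(z_k-z_j)^2\frac{\partial\varphi}{\partial z_k}\frac{\partial\psi}{\partial z_j}.
$$
Since every $r_j<|r|/2$, the configuration $z_j=j$ is stable. The covectors $(-1,3,-3,1,0,\dots,0)$ and $(0,-1,3,-3,1,0,\dots,0)$ annihilate the tangent space to its orbit, because third differences of quadratic polynomials vanish. So they are the differentials at this point of holomorphic functions $\varphi$ and $\psi$ on $Q(r)$. The formula gives $\{\psi,\varphi\}=-2i\tau\neq0$ there. For a form of type $(1,1)$, such as $\om_0$, holomorphic functions Poisson commute. \qed

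\section{Symplectomorphism with the Euclidean polygon space}\label{S5}

In this section we assume $\F^{ss}=\F^{st}$, so that $Q$ is a compact K\"ahler orbifold.

\subsection{The cohomology class and Moser's theorem}

We follow the scheme of \cite[\S5]{KMT}. The difference is that Proposition \ref{tame} lets us join the two forms by a straight line.

\begin{lem}
$[\om_\ka]=[\om_0]$ in $H^2(Q,\R)$.
\end{lem}

\begin{proof}
By Corollary \ref{trans}(ii), $\mathcal M\to[0,1]$ is a proper submersion. So $\mathcal M$ deformation retracts to the fibre over $0$. The closed form \eqref{beta} is defined on $\mathcal M$ and vanishes on that fibre, where $p\equiv1$. Hence it is exact. Thus $i\Om$ is cohomologous on $\tM$ to $\sigma$, where $\sigma$ is $i$ times the Kirillov--Kostant form of $\cC$.

The fibration $\ga:\cC\to\F$ has contractible fibres. The Hermitian tuples form a section, on which $\sigma$ is the K\"ahler form $\sigma_\F$. So $[\sigma]=\ga^*[\sigma_\F]$. By \eqref{tube}, $\ga:\tM\to\F^{st}$ is a homotopy equivalence. It follows that $[\om_\ka]$ pulls back to $[\sigma_\F]$ on $\F^{st}$. The same holds for $[\om_0]$. Finally, $H^2(Q,\R)\to H^2(\F^{st},\R)$ is injective by the Leray spectral sequence, since $G$ is connected and $H^1(G,\R)=0$.
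\end{proof}

Let $\alpha$ be the unique coexact 1-form with $d\alpha=\om_\ka-\om_0$, for the K\"ahler metric of $(\om_0,J)$. It is analytic by elliptic regularity. The forms $\om^t=\om_0+t\,d\alpha$, $0\le t\le1$, all tame $J$, so they are symplectic. Define $\zeta_t$ by $\om^t(\zeta_t,\cdot)=-\alpha$, and let $\phi_t$ be its flow. As in \cite{Mo},
$$
\frac{d}{dt}\phi_t^*\om^t=\phi_t^*(-d\alpha+d\alpha)=0 .
$$
So $\phi_t$ is an analytic isotopy of $Q$ with $\phi_0=\mathrm{id}$ and $\phi_1^*\om_\ka=\om_0$. No choice was made in its construction. This proves Theorem \ref{D} for every $K$, and completes the proof of Theorem \ref{F}. \qed

\subsection{Dependence on the curvature}

We prove Theorem \ref{E}(ii). Every vertex of a closed polygon is within distance $|r|/2$ of the base point, which is less than $\pi/\sqrt\ka$ if $\ka>0$. So we can use normal coordinates $p(j)=e^{\tau y_j}$, with $y_j\in\p$ and $y_0=y_n=0$. The family of based polygons is cut out by the equations
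$$
\tau^{-2}\Big(\tfrac12\tr\big(e^{\tau y_j}e^{-\tau y_{j-1}}\big)-\cosh\tau r_j\Big)=0,\qquad1\le j\le n.
$$
The left sides are even in $\tau$, and so are entire functions of $\ka$ and $y_j\in\g$. Their differentials in $y$ are independent along the family. Indeed, a linear relation among the differentials of the side-lengths forces consecutive edges to be collinear, and by Corollary \ref{trans}(i) there are no degenerate polygons. Thus the family is analytic, and so is its quotient by the free action of $PSU(2)$.

Near the real points, $A_j=\tau^{-1}\log(e^{\tau y_j}e^{-\tau y_{j-1}})$ is holomorphic in $(\tau,y)$. Hence so is the relative form $\Om$ on the complexified family. Formula \eqref{Oma} is valid for complex $\tau$. Replacing $\tau$ by $-\tau$, with $y$ fixed, replaces $p$ by $p^{-1}$ and interchanges $A$ and $B$. This changes the right side of \eqref{Oma} into $-\Om(Y,X)=\Om(X,Y)$. So $\Om$ is even in $\tau$, and therefore holomorphic in $\ka=-\tau^2$. \qed

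\section{The bound on the perimeter is optimal}\label{S6}

We take $\ka=1$ and drop the assumption \eqref{H}.

Suppose $y\in\p$ has smallest eigenvalue $-1$ and $e^{2\pi iy}=1$. Let $\la_j=r_jy$ with $|r|=2\pi$, so that $|\la|=2\pi$. Then $A_j=\la_j$ defines a closed polygon which runs around a closed geodesic. An eigenline for the largest eigenvalue of $y$ has positive degree, and $w(\ga(A),y)=2\pi\tr y^2>0$. So $\ga(A)$ is unstable by the Hilbert--Mumford criterion.

For $K=SU(2)$ this is Theorem \ref{C}(i). For a simple group other than $E_8$, in a smallest nontrivial representation, the coroot of the highest root has eigenvalues in $\{0,\pm1\}$ and can serve as $y$.

It remains to prove the ``only if'' part of Theorem \ref{C}(ii). At nondegenerate polygons $M_r(X_1)$ is smooth \cite{T}, the form $\om_1$ is still given by $i\Om$, and formula \eqref{sph} still holds. Suppose that $|r|\ge2\pi$, that the Gauss map induces a diffeomorphism, and that $\om_1$ tames $J$. Then all Gauss images are stable, so $V_A\cap\hat\g=0$. The proof of Proposition \ref{tame} shows that $h$ is positive definite on $V_A$ for all $A\in\tM$. We will contradict this.

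Since $r$ is not on a wall, the point halfway along the perimeter is interior to an edge. This edge, the edges before it, and the edges after it form three arcs. Each has length less than $|r|/2$, because $r_j<\pi\le|r|/2$. So a configuration which takes three distinct values, one on each arc, is stable. Some configuration in its orbit is the Gauss image of a polygon $A$, and each of the three arcs of $A$ is a geodesic.

A spherical triangle with sides shorter than $\pi$ has perimeter less than $2\pi$, unless it runs once around a great circle. In that case its Gauss image is constant. Hence one of the three arcs has length at least $\pi$. Within it we can find consecutive edges of total length $a\in(0,\pi)$, followed by one edge of length $b\in(0,\pi)$, with $a+b\ge\pi$.

Parametrize these edges by arclength $s\in[0,a+b]$. Along them $\n(B)$ is a fixed line; let $E$ be a unit vector in it. The vectors of $V_A$ supported on these edges correspond to the functions $f=\phi(s)E$, where $\phi$ is continuous, vanishes at both ends, and $e^{2is}\phi'$ is constant on each edge. Take
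$$
\phi(s)=\frac{1-e^{-2is}}{1-e^{-2ia}}\quad(s\le a),\qquad
\phi(s)=\frac{1-e^{-2i(s-a-b)}}{1-e^{2ib}}\quad(s\ge a).
$$
For the corresponding nonzero $X\in V_A$, formula \eqref{sph} gives
$$
h(X)=\int_0^{a+b}\Big(\tfrac12|\phi'|^2+\re\big(i\phi\overline{\phi'}\big)\Big)ds
=\frac{\cot a+\cot b}2=\frac{\sin(a+b)}{2\sin a\sin b}\le0 .
$$
This contradiction proves Theorem \ref{C}. \qed

\end{document}
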